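\documentclass[aps,prd,twocolumn,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\head}[1]{\medskip{\bf\emph{#1---}}}
\newcommand{\dN}{\Delta N_{\rm eff}}

\begin{document}

\title{IceCube's curved spectrum, thermalizing dark radiation,
and the Hubble constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was proposed in 2015 that a single decaying relic could raise the
Hubble constant and produce a PeV line in IceCube. Decays after
recombination no longer help with $H_0$, and the line left most of the
neutrino flux unexplained. We show that a relic which decays between
nucleosynthesis and recombination can account for the whole TeV--PeV
spectrum. Its decay products thermalize into the fluid-like dark
radiation that has been invoked to ease the Hubble tension. While doing
so they resonantly upscatter the sterile half of a pseudo-Dirac relic
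neutrino background. We solve the cascade exactly and derive the flux,
which has no adjustable spectral index. At leading order, for any decay
history, the local index lies between 0 and 3 and tends to 3 at high
energy. With one normalization and one energy scale, the spectrum
reproduces the flux, slope and curvature reported by IceCube, and lies
within the range of its four curved best fits from 7.5~TeV to 1.9~PeV.
The accompanying $\gamma$-ray flux is more than five orders of magnitude
below the \emph{Fermi} LAT bound.
\end{abstract}

\maketitle

We propose that IceCube's diffuse neutrinos are relic neutrinos, boosted
at redshift $z\sim10^6$ by the thermalization of dark radiation. This
extends the program of Anchordoqui {\it et al.}~\cite{A15}, who traced
the PeV events and a larger Hubble constant to one unstable particle
$X$. We keep $X$, a real scalar here, and let it decay into a light
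self-interacting scalar $\phi$. The hidden sector also contains three
Dirac fermions $F_i$ of mass $M$, coupled to the right-handed neutrinos:
\begin{equation}
-{\cal L}_{\rm int}=\frac{\lambda}{4!}\phi^4+\frac{\mu}{2}X\phi^2
+h\sum_{i=1}^3\left(\phi\,\bar F_{Li}\nu_{Ri}+{\rm h.c.}\right).
\label{L}
\end{equation}
All new fields are gauge singlets, and $\phi$ and $F_i$ are odd under a
$Z_2$. We assume that there is no Higgs portal, and we tune the mass of
$\phi$ to below $10^{-4}$~eV. Neutrinos are pseudo-Dirac~\cite{pD}: each
active state mixes maximally with a sterile partner. We take the
splittings to be $\delta m^2\sim10^{-14}~{\rm eV}^2$, well below the
solar limit of about $10^{-11}~{\rm eV}^2$~\cite{solar}.

\head{Cosmic Neutrinos}
Two IceCube analyses, the medium energy starting events (MESE) and the
combined fit (CF), now reject a single power law at more than
$4\sigma$~\cite{IC}. We quote fluxes $E^2\Phi$ per flavor, in units of
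$10^{-8}~{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$, and write $\phi_0$ for
the value at 100~TeV. The preferred fit is a broken power law (BPL), with
$(\phi_0,\gamma_1,\gamma_2,\log_{10}E_{\rm break}/{\rm GeV})$ equal to
$(2.28,1.72,2.84^{+0.11}_{-0.09},4.52)$ for MESE and
$(1.77,1.31,2.74^{+0.06}_{-0.07},4.39)$ for CF. A log parabola (LP),
\begin{equation}
E^2\Phi=\phi_0\,\Lambda^{2-\alpha-\beta\log_{10}\Lambda},
\qquad \Lambda=\frac{E}{100~{\rm TeV}},
\label{LP}
\end{equation}
also improves on the single power law, by $4.3\sigma$ and $4.0\sigma$.
Its parameters are listed in Eq.~(\ref{compare}) below.

Astrophysical sources of so large a flux tend to overproduce
$\gamma$-rays unless they are opaque to them~\cite{Murase}. A
photohadronic threshold can explain the break, with the slope above it
supplied by a free proton index~\cite{Delta}. Relics that decay early
into active neutrinos give a redshifted decay spectrum, dressed by
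electroweak radiation and rescattering~\cite{A15,relics}. They have been
used mainly to explain features at PeV energies and above. The decays
cannot be very early, because the universe is opaque to active PeV
neutrinos beyond $z\sim10^4$~\cite{GGS}.

Several ingredients of our mechanism are known. Jaeckel and Yin related
free-streaming dark radiation from a heavy decay to both $H_0$ and the
PeV events~\cite{JY}. Berezhiani obtained IceCube neutrinos by conversion
of sterile decay products~\cite{Ber}. Thermalization cascades have been
studied in gauge plasmas, notably as a source of dark
matter~\cite{cascade}, and the upscattering of relic neutrinos by cosmic
rays is an old idea~\cite{HS}. To our knowledge, what is new here is the
derivation of the IceCube spectrum, slope included, from the
thermalization of dark radiation.

\head{$\bm{H_0}$ Measurements}
Reference~\cite{A15} used a lifetime of $6\times10^{15}$~s, for which the
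sound horizon is unchanged. Once baryon acoustic oscillations (BAO) are
included, such decays hardly raise $H_0$~\cite{NTH}. A recent fit gives
$68.49\pm0.30~{\rm km\,s^{-1}\,Mpc^{-1}}$~\cite{DDM26}.

Extra radiation before recombination does shrink the sound horizon. It
does best if it behaves as a fluid and appears after big bang
nucleosynthesis (BBN). Garny, Niedermann and Sloth fitted such a fluid to
\emph{Planck}, ACT DR6, DESI DR2 and Pantheon+ data, allowing a running
of the scalar index and a running of the running. They found
$\dN<0.58$ at 95\% CL and a residual Hubble tension of
$2.2\sigma$~\cite{GNS}. The running matters. In the comparison of
Ref.~\cite{WC}, fluid radiation does not significantly reduce the tension
for a power-law primordial spectrum. Radiation models reach
$3$--$3.5\sigma$ there when running is allowed or ACT is omitted.

The decay $X\to\phi\phi$ supplies this fluid, as decays are known to do
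for free-streaming radiation~\cite{late}. We set $a=1$ today and write
$H=H_r/a^2$ in the radiation era, with $H_r\simeq1.4\times10^{-35}$~eV.
Our benchmark is
\begin{gather}
\dN=0.4,\qquad \tau_X=2.4\times10^7~{\rm s},\nonumber\\
m_X=2\times10^{13}~{\rm GeV},\qquad\lambda=1,
\label{bench}
\end{gather}
so that $a_\tau\equiv a(\tau_X)\simeq10^{-6}$. The present density and
temperature of the fluid are
\begin{equation}
\rho_0=0.0592\,\dN~\frac{\rm eV}{\rm cm^3},\quad
T_0=\Big(\frac{7\dN}{4}\Big)^{1/4}T_{\nu0},
\end{equation}
with $T_{\nu0}=1.68\times10^{-4}$~eV. Let $\Pi(t)=a^4\rho_\phi/\rho_0$,
so that the bath temperature is $T=T_0\Pi^{1/4}/a$. We assume that a
faint $\phi$ bath, always much colder than $M$, is present before the
decay, with $\Pi=\Pi_0=0.04$. Prompt thermalization gives
$d\Pi/dt\propto a\,e^{-t/\tau_X}$. In terms of $u=t/\tau_X=a^2/a_\tau^2$,
\begin{equation}
\Pi(u)=\Pi_0+(1-\Pi_0)\Big[{\rm erf}\sqrt u-2\sqrt{u/\pi}\,e^{-u}\Big].
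\label{Pi}
\end{equation}

At BBN the hidden sector contributes only $\dN\simeq0.02$. After the
decay, thermal $\phi$ quanta scatter at a rate $\sim10^{-3}\lambda^2T$,
about $10^{22}H$, and so form a perfect fluid. We take the perturbations
of $X$ to be adiabatic. Outside the horizon the adiabatic mode is
conserved whatever the constituents~\cite{Wein}, up to terms of order
$(k/aH)^2$. The comoving horizon at decay is 0.46~Mpc, and the hidden
sector carries 5\% of the energy. The observed modes,
$k\lesssim0.3~{\rm Mpc^{-1}}$, therefore differ from those of the fluid
model by terms of order $0.05\times(0.14)^2\approx10^{-3}$. The same
criterion, $z\gtrsim10^6$, is used in Ref.~\cite{DRMD}. To this accuracy
the fits of Refs.~\cite{GNS,WC} apply to our model unchanged.

\head{Cascading}
Consider a $\phi$ of momentum $p\gg T$ that meets targets of momentum $k$
and occupation $f(k)$. The relative velocity is $s/(2pk)$, so the rate
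per target state is
\begin{equation}
\Gamma(p)=\frac{1}{16\pi^2p^2}\int_0^\infty\!dk\,f(k)
\int_0^{4pk}\!ds\,s\,\sigma(s).
\label{rate}
\end{equation}
For $\phi\phi\to\phi\phi$ we have $\sigma=\lambda^2/(32\pi s)$, and hence
\begin{equation}
\Gamma_\phi=\frac{\kappa}{p},\qquad\kappa=\frac{\lambda^2T^2}{768\pi}.
\end{equation}
The scattering is isotropic in the center of mass. Each collision thus
replaces the hard quantum by two, with energy fractions $\xi$ and
$1-\xi$, where $\xi$ is uniformly distributed.

Let $N(q)\,dq$ be the comoving number of hard quanta with comoving
momentum $q=ap$, and define $dS=a\kappa\,dt$. The Boltzmann equation,
including both expansion and the heating of the bath, is
\begin{equation}
\partial_SN(q)=-\frac{N(q)}{q}+2\int_q^\infty\frac{N(q')}{q'^2}\,dq'.
\label{boltz}
\end{equation}
This is a fragmentation equation of the class solved by McGrady and
Ziff~\cite{MZ}. For one quantum injected with momentum $q_0$ at $S_0$,
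put $y=(S-S_0)/q_0$ and $v=q_0/q-1$, and write
$N=e^{-y}[\delta(q-q_0)+g/q_0]$ for $q\le q_0$. Then
$\partial_yg=2-vg+2\int_0^vg\,dv'$. The solution that vanishes at $y=0$
is $g=2y+y^2v$, so that
\begin{equation}
N=e^{-y}\left[\delta(q-q_0)+\frac{y^2}{q}+\frac{y(2-y)}{q_0}\right].
\label{green}
\end{equation}
The energy left in the cascade is $q_0e^{-y}(1+y+y^2/2)$. It passes to
the bath at the rate $y^2e^{-y}/2$ per unit $S$, which is half the
coefficient of $1/q$ in (\ref{green}).

Now superpose any number of injections. Well below the injection
momentum, the physical number density is
\begin{equation}
\frac{dn}{dp}=\frac{2{\cal P}}{\kappa\,p},\qquad
{\cal P}=\frac{\rho_0}{a^4}\frac{d\Pi}{dt},
\label{kolm}
\end{equation}
where ${\cal P}$ is the power per volume being delivered to the bath. No
stationarity has been assumed, and the result does not depend on $m_X$ or
on the decay spectrum. For steady injection the last term of
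(\ref{green}) integrates to zero, and (\ref{kolm}) holds all the way up
to $\varepsilon=m_X/2$.

The neutrino background provides a second target. Active and sterile
states of present energy $E$ oscillate with probability
$\sin^2(\theta/2)$, where
\begin{equation}
\theta=\frac{\delta m^2}{2E}\int_0^a\frac{da'}{H}
\le\frac{\delta m^2a^3}{6EH_r},
\label{phase}
\end{equation}
with equality in the radiation era. For thermal momenta,
$\theta\sim10^{-7}$ at neutrino decoupling and
$\theta\sim2\times10^5u^{3/2}$ during the decay. Thus BBN and the total
neutrino density are standard. By the time of the cascade, each of the
six sterile states has the mean occupation $\frac12(e^{k/T_\nu}+1)^{-1}$.

These states scatter through the resonance $\phi\nu_R\to F\to\phi\nu_R$,
of width $\Gamma_F=h^2M/(32\pi)$. If $\xi$ is the fraction of $p$ given
to the neutrino,
\begin{equation}
|{\cal M}|^2=\frac{h^4s^2(1-\xi)}{(s-M^2)^2+M^2\Gamma_F^2}.
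\end{equation}
Since $\Gamma_F/M<10^{-9}$ below, we may use the narrow-width limit,
\begin{equation}
\frac{d\sigma}{d\xi}=\frac{|{\cal M}|^2}{16\pi s}
=2\pi h^2(1-\xi)\,\delta(s-M^2).
\end{equation}
Inserting this in (\ref{rate}) and summing over the six states gives
\begin{equation}
\frac{\Gamma_\nu}{\Gamma_\phi}=576\,b\,x\ln(1+e^{-x}),
\label{ratio}
\end{equation}
where $x=M^2/(4pT_\nu)$ and $b=(hT_\nu/\lambda T)^2$. This ratio stays
below $10^{-4}$ at the benchmark, so the cascade is undisturbed.

By (\ref{kolm}), hard quanta collide at the rate $2{\cal P}/p^2$ per unit
volume and momentum. The source of neutrinos of energy $E'$ is therefore
\begin{equation}
Q(E')=\int_{E'}^\infty\!dp\,\frac{2{\cal P}}{p^2}\,
\frac{\Gamma_\nu}{\Gamma_\phi}\,\frac2p\Big(1-\frac{E'}{p}\Big).
\end{equation}
Substituting $p=E'/\xi$ and $w=M^2/(4E'T_\nu)$, we find
\begin{gather}
E'^2Q=2304\,b\,{\cal P}\,G(w),\label{Q}\\
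G(w)=w\int_0^1\!d\xi\,\xi^2(1-\xi)\ln(1+e^{-w\xi}).\label{G}
\end{gather}
Expanding the logarithm gives the closed form
\begin{align}
G={}&\frac{7\pi^4}{360w^2}-\frac{45\zeta(5)}{8w^3}
-\frac{{\rm Li}_3(-e^{-w})}{w}\nonumber\\
&-\frac{4\,{\rm Li}_4(-e^{-w})}{w^2}-\frac{6\,{\rm Li}_5(-e^{-w})}{w^3}.
\end{align}
For small $w$, $G=w\ln2/12-w^2/40+w^3/240+{\cal O}(w^5)$. Also
$\int_0^\infty G\,dw/w=\pi^2/72$.

\head{Escaping}
The boosted neutrinos are born sterile, and this lets them cross the
opaque era. Far below the $Z$ pole, the weak cross section on any relic
neutrino is less than $G_F^2s$. An active neutrino then interacts at a
rate $\Gamma_W\le\frac83G_F^2E\rho_{\nu0}/a^5$, where
$\rho_{\nu0}=0.18~{\rm eV\,cm^{-3}}$ is the present density of three
massless species. By (\ref{phase}), the active fraction is at most
$\min[1,(a/a_c)^6]$, with $a_c^3=12EH_r/\delta m^2$. Integrating
$\Gamma_W/H$ over $\ln a$ with this weight bounds the optical depth:
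\begin{equation}
\tau_W\le\frac{4G_F^2\rho_{\nu0}\,\delta m^2}{27H_r^2}
\simeq1.4\times10^{-6}\,\frac{\delta m^2}{10^{-14}~{\rm eV^2}}.
\label{tauW}
\end{equation}
The bound is independent of $E$. The integral is dominated by
$a\sim a_c\sim10^{-2}$, where $\sqrt s<0.1$~GeV. The $Z$ pole is crossed
while the active fraction is below $10^{-18}$, and it contributes
negligibly.

Today $\theta\simeq180\,(10~{\rm PeV}/E)$, so the oscillations average
and half of the flux is active. The three mass states are equally
populated. The flavor ratio is therefore $1\!:\!1\!:\!1$, with equal
numbers of neutrinos and antineutrinos.

\head{Break-Hunting}
The present energy density per $\ln E$ is $\int dt\,a^4E'^2Q$, evaluated
at $E'=E/a$. In (\ref{Q}) we use $a^4{\cal P}\,dt=\rho_0\,d\Pi$ and
$b=b_0/\sqrt\Pi$, with $b_0=(hT_{\nu0}/\lambda T_0)^2$. We multiply by
$c/4\pi$, by $1/2$ for the active fraction, and by $1/3$ for one flavor.
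This gives our main result,
\begin{equation}
E^2\Phi=\frac{192}{\pi}\,c\,b_0\rho_0\int d\sqrt\Pi\;
G\!\left(\frac{a^2M^2}{4T_{\nu0}E}\right).
\label{main}
\end{equation}

Equation~(\ref{main}) holds for any heating history, and it restricts the
local index $\gamma=-d\ln\Phi/d\ln E$. From (\ref{G}), $G(w)/w$ is
strictly decreasing and tends to $\ln2/12$ as $w\to0$. On the other hand,
$w^2G=\int_0^w(1-x/w)\,x^2\ln(1+e^{-x})\,dx$ is strictly increasing.
Because $d\sqrt\Pi$ is a positive measure, $\Phi$ falls with $E$ while
$E^3\Phi$ rises to a constant. Hence, below the endpoint,
\begin{equation}
0<\gamma<3,\qquad\gamma\to3\ \ \text{at high energy}.
\label{index}
\end{equation}
The limiting index has a simple origin. One power of $E$ comes from the
cascade (\ref{kolm}), and two come from the resonant rate
$\Gamma_\nu\propto p^{-2}$.

For the history (\ref{Pi}), the flux becomes
\begin{equation}
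E^2\Phi=A\,{\cal G}(E/E_*),\quad
{\cal G}(\eta)=\int\frac{d\sqrt{\Pi(u)}}{1-\sqrt{\Pi_0}}\,G(u/\eta),
\label{flux}
\end{equation}
with
\begin{align}
A&=82\,(1-\sqrt{\Pi_0})\sqrt{\dN}\;\frac{h^2}{\lambda^2}\;
\frac{\rm GeV}{\rm cm^2\,s\,sr},\label{A}\\
E_*&=\frac{a_\tau^2M^2}{4T_{\nu0}}
=30~{\rm TeV}\Big(\frac{M}{140~{\rm GeV}}\Big)^{2}
\Big(\frac{a_\tau}{10^{-6}}\Big)^{2}.
\end{align}
The shape ${\cal G}$ contains no coupling, mass or lifetime. It depends
only weakly on the initial bath: sending $\Pi_0\to0$ changes it by less
than 9\%, apart from normalization, over the range used below.
Table~\ref{t1} evaluates ${\cal G}$ by a short sum that can be repeated
by hand.

\begin{table}[t]
\caption{The trapezoidal rule in $\ln u$ gives
${\cal G}(2^m)=\sum_jW_j\,G(2^{j-m})$. Here
$W_j=\ln2\,(1-\sqrt{\Pi_0})^{-1}d\sqrt\Pi/d\ln u$ at $u=2^j$, with
$\Pi_0=0.04$. The weights with $j<-6$ sum to 0.002.}
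\label{t1}
\begin{ruledtabular}
\begin{tabular}{rccc}
$j$ & $W_j$ & $100\,G(2^j)$ & $100\,{\cal G}(2^j)$\\ \hline
$-6$&0.004&0.090&\\
$-5$&0.012&0.178&\\
$-4$&0.031&0.351&1.55\\
$-3$&0.069&0.684&2.37\\
$-2$&0.133&1.294&3.07\\
$-1$&0.209&2.315&3.31\\
0&0.257&3.684&2.90\\
1&0.208&4.629&2.09\\
2&0.070&3.810&1.295\\
3&0.004&1.827&0.726\\
4&0&0.597&0.385\\
5&0&0.167&0.198\\
6&0&0.044&0.101
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Flux $E^2\Phi$ per flavor, in
$10^{-8}~{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$. The IceCube columns are
the best-fit curves of Ref.~\cite{IC}.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{rccccc}
& & \multicolumn{2}{c}{MESE}&\multicolumn{2}{c}{CF}\\
$E$/TeV & Eq.~(\ref{flux}) & BPL & LP & BPL & LP\\ \hline
7.5&4.6&3.8&5.1&2.2&4.8\\
15&5.0&4.6&5.2&3.6&4.4\\
30&4.4&5.6&4.6&4.3&3.7\\
60&3.1&3.5&3.5&2.6&2.8\\
120&1.94&1.96&2.27&1.55&1.91\\
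240&1.09&1.09&1.27&0.93&1.20\\
480&0.58&0.61&0.61&0.55&0.68\\
960&0.30&0.34&0.25&0.33&0.35\\
1920&0.15&0.19&0.09&0.20&0.17
\end{tabular}
\end{ruledtabular}
\end{table}

We choose $E_*=30$~TeV and
$A=1.5\times10^{-6}~{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$. At the
benchmark this means
\begin{equation}
M\simeq140~{\rm GeV},\qquad h\simeq1.9\times10^{-4}.
\end{equation}
As Table~\ref{t2} shows, the prediction lies within the range of
IceCube's four curves at all nine energies. It uses two parameters, where
those curves use three or four. Its mean index from 30~TeV to 1~PeV is
2.77, between the two measured values of $\gamma_2$. The log parabola
that passes through the prediction at 10~TeV, 100~TeV and 1~PeV compares
with IceCube's as follows:
\begin{equation}
\begin{array}{c|ccc}
&\text{model}&\text{CF}&\text{MESE}\\ \hline
\phi_0&2.23&2.13^{+0.16}_{-0.19}&2.58\pm0.26\\[2pt]
\alpha&2.62&2.57^{+0.06}_{-0.05}&2.67^{+0.13}_{-0.06}\\[2pt]
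\beta&0.28&0.23^{+0.10}_{-0.07}&0.36^{+0.10}_{-0.08}
\end{array}
\label{compare}
\end{equation}
All three numbers fall between the two measurements. Once $E_*$ is chosen
to match the slope $\alpha$, the curvature $\beta$ is an output.

This is a comparison with published fits, and we have not carried out an
event-level likelihood analysis. In particular, IceCube favors a sharp
break over a log parabola with $p\simeq0.01$--$0.02$~\cite{IC}, and our
spectrum is smooth. The Galactic plane and the identified sources lie
well below the diffuse flux and would lower $A$ somewhat.

We next estimate the corrections to (\ref{flux}).
{\it (i)}~By (\ref{green}), energy reaches the bath after a mean delay
$y=3$. Since $\Gamma_\phi(\varepsilon)/H\simeq70\lambda^2\sqrt\Pi$, this
is 0.04--0.2 $e$-folds of expansion. The delay alters the history
(\ref{Pi}), mainly by rescaling $E_*$, but does not alter (\ref{main}) or
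(\ref{index}).
{\it (ii)}~A boosted $\nu_R$ can rescatter on a thermal $\phi$ through
$F$. Using (\ref{rate}) with $T\le T_0/a$, the optical depth from
emission at scale factor $a$ is at most
$\zeta(3)h^2T_0^3/(2\pi H_rM^2a)\simeq0.09/\sqrt u$. This averages to
0.13. The neutrino keeps two thirds of its energy on average, so the loss
is below 5\%.
{\it (iii)}~The thermal mass of $\phi$ changes $\kappa$ by a
momentum-independent factor, which is absorbed in $h/\lambda$. The
running of $\lambda$ raises $\gamma$ by $3\lambda/(16\pi^2)\simeq0.02$.
{\it (iv)}~A $\phi$ produced at a scale $\bar Q$ radiates an $F\nu_R$
pair with probability $(3h^2/8\pi^2)\ln(\bar Q^2/M^2)$. At 2~PeV this
puts a fraction of roughly $0.5h^2$ of $\rho_0$ into neutrinos per
$\ln E$, against $4.4h^2$ from the resonance. It matters less at lower
energy and becomes comparable only near the endpoint.
Overall, we expect the shape in Table~\ref{t2} to be accurate at the 10\%
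level.

The model is easily confronted with \emph{Fermi} LAT data. The active
neutrinos have a present energy density
\begin{equation}
\omega_\nu=\frac{4\pi}{c}\,3A\,\frac{\pi^2}{72}
\simeq2.6\times10^{-7}~{\rm eV\,cm^{-3}}.
\end{equation}
They are produced without electroweak radiation, so electromagnetic
energy appears only when they are absorbed. Equation~(\ref{tauW}) then
gives $\omega_{\rm cas}\lesssim10^{-12}~{\rm eV\,cm^{-3}}$, while the
bound is $5.8\times10^{-7}~{\rm eV\,cm^{-3}}$~\cite{casc}. This energy is
released at $z\sim100$ and amounts to $\lesssim10^{-13}$ of the dark
matter density. The strongest microwave background limits on such an
injection are near $10^{-11}$~\cite{SW}.

Future data can refute the model. The flux must be isotropic, flavor
democratic, and uncorrelated with sources. It must approach
$E^2\Phi\simeq3\times10^{-9}\,({\rm PeV}/E)~{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}$,
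and it cannot be appreciably steeper than $E^{-3}$ until near its
endpoint. The endpoint lies at $\varepsilon a_\tau\sqrt u$, about
10--20~PeV at the benchmark, so the 220~PeV KM3NeT event~\cite{KM3} would
need another origin.

Finally, $\dN$ enters (\ref{flux}) only through $A$, where it can be
traded for $h$. Should microwave background data push $\dN$ down to 0.1,
the cascade would still be fast, with
$\Gamma_\phi(\varepsilon)/H\simeq35\lambda^2\sqrt\Pi$. The neutrino
prediction is thus independent of how the debate over $H_0$ is settled.

\head{Conclusions}
A relic with a lifetime of about a year can supply both fluid dark
radiation and IceCube's diffuse neutrinos. The self-interaction that
makes the radiation a fluid also drives a cascade, and this cascade fixes
the neutrino spectrum, Eq.~(\ref{main}). Where Ref.~\cite{A15} added a
PeV line to an assumed astrophysical power law, the present mechanism
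describes the flux from 7.5~TeV to 1.9~PeV with a derived slope and
curvature and no detectable $\gamma$-rays. For $H_0$, it replaces a
mechanism that BAO data have closed with one that leaves a tension of
$2.2\sigma$ to about $3.5\sigma$ if the primordial index runs. Those
numbers are inherited from Refs.~\cite{GNS,WC}, and we do not improve on
them. The costs of the model are a tuned scalar mass and pseudo-Dirac
neutrinos. The natural next test is a fit of the two-parameter template
(\ref{flux}) to IceCube events.

\end{document}
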